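\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Aligned Drawings from Barycentric Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider a plane graph $G$ together with a stretchable arrangement $\cA$ of
pseudolines. Mchedlidze, Radermacher and Rutter proved that the edges and the
pseudolines can be straightened simultaneously if every edge that does not lie
on a pseudoline meets $\cA$ at most once, either in an endpoint or by crossing a
single pseudoline. We give a short proof that needs no edge contractions, no
separating triangles and no induction. The drawing is a single weighted Tutte
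drawing of a triangulation of $G$, and its weights come from the
Poincar\'e--Miranda theorem. The same argument allows a convex drawing of the
outer face to be prescribed, for any number of pseudolines.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A drawing of a graph often has to respect guide lines: some vertices belong on a
line, others on a particular side of it. Such requirements can be specified by a
sketch in which both the edges and the guide lines are curves. The question is
then whether the sketch can be straightened.

Biedl et al.~\cite{BKM} consider polyline drawings in which one line separates
two classes of vertices. Da Lozzo et al.~\cite{DDFMR} show that a plane graph $G$
can be straightened together with any one \emph{pseudoline with respect to $G$}.
This is a simple curve, tending to infinity at both ends, that has at most one
point in common with each edge it does not contain. Their proof draws the two
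sides of the curve by Tutte's method~\cite{Tutte} and then removes the bends
with a theorem of Pach and T\'oth~\cite{PT}. Dujmovi\'c et al.~\cite{DFGMR} show
that even the positions of the vertices on the line can be prescribed.

Mchedlidze, Radermacher and Rutter~\cite{MRR} study several lines. In their
terminology, an \emph{aligned graph} $(G,\cA)$ consists of a plane graph $G$ and
an arrangement $\cA=\{\cL_1,\dots,\cL_k\}$ of pseudolines with respect to $G$.
The arrangement is \emph{stretchable} to a line arrangement
$A=\{L_1,\dots,L_k\}$ if a homeomorphism of the plane maps each $\cL_i$ to
$L_i$. If some such homeomorphism also maps $G$ to a straight-line drawing
$\Gamma$, then $(\Gamma,A)$ is an \emph{aligned drawing} of $(G,\cA)$. Their
main theorem says that an aligned drawing exists whenever $\cA$ is stretchable
and $(G,\cA)$ has \emph{alignment complexity} $(1,0,\bot)$, a condition that we
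recall in Section~\ref{sec:preliminaries}. They triangulate the graph, reduce it
by contracting edges and cutting along separating triangles, and classify the
irreducible instances. The interiors of the separating triangles are drawn by a
second induction, which treats one pseudoline and a prescribed outer face. We
are not aware of another proof of the theorem. Radermacher et al.~\cite{RRS}
build on the same reductions to handle further edge types for concurrent and for
parallel pseudolines. They also give an aligned graph with only two pseudolines
that has no aligned drawing.

Our approach is closer to work that controls a Tutte drawing through its
weights. Chrobak et al.~\cite{CGT} and Kleist et al.~\cite{KKLSSS} choose the
weights so that one coordinate of every vertex takes a given value. Aerts and
Felsner~\cite{AF} use barycentric equations to make a vertex collinear with two
of its neighbors. Prescribing a coordinate suits parallel lines, but doing so in
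two directions would already determine the whole drawing. We therefore leave one
weight undetermined for each vertex that has to be moved onto a line, and find
these weights by an intermediate value argument.

\smallskip
\noindent
\textit{Contribution \& Outline.}
We prove the theorem of Mchedlidze et al.\ from two lemmas.
Section~\ref{sec:preliminaries} fixes the notation and states the two classical
tools that we use, Floater's weighted form of Tutte's theorem and the
Poincar\'e--Miranda theorem. Neither of them involves an arrangement.
In Section~\ref{sec:strategy} we triangulate the graph. In
Section~\ref{sec:outer} we choose the weights and obtain an aligned drawing with
a prescribed convex outer face, which in~\cite{MRR} is done for one pseudoline.
The main theorem follows in Section~\ref{sec:main}, for every line arrangement
to which $\cA$ is stretchable. Table~\ref{tab:comparison} compares the two
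proofs.

\begin{table}
\centering
\begin{tabular}{l|l|l}
\textbf{task} & \textbf{proof in~\cite{MRR}} & \textbf{this proof}\\
\hline
triangulation & three lemmas & Lemma~\ref{lem:triangulation}\\
separating triangles, contraction & two lemmas & not needed\\
one pseudoline as a separate case & one lemma, an induction & not needed\\
irreducible instances & two lemmas & not needed\\
placing the vertices & a second induction &
  Lemma~\ref{lem:placement}, Theorem~\ref{thm:outer}
\end{tabular}
\medskip
\caption{The steps of the two proofs. Our last step uses the classical
Theorems~\ref{thm:floater} and~\ref{thm:miranda}.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are finite and simple. We identify the vertices and edges of a plane
graph with their points and arcs, and write $N(v)$ for the set of neighbors
of~$v$. Vertices and edges are \emph{outer} if they lie on the boundary of the
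outer face, and \emph{inner} otherwise. In a \emph{triangulation}, a cycle bounds
the outer face and a triangle bounds every other face. To \emph{split} an inner
edge of a triangulation is to subdivide it and to join the new vertex to the
opposite vertices of the two incident triangles. The result is again a
triangulation.

Let $(G,\cA)$ be an aligned graph. A pseudoline that meets an edge in a single
interior point is understood to cross it there, as a line would. An
\emph{intersection} is a point on two or more pseudolines. The \emph{cells} are
the components of the complement of the pseudolines, so they are open sets. The
\emph{corners} of a cell are the intersections on its boundary. A vertex or edge
contained in a pseudoline is \emph{aligned}, and a vertex in a cell is
\emph{free}. An edge is
\begin{compactitem}
\item \emph{short} if its interior and at least one of its endpoints lie in one
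  cell, and
\item \emph{crossing} if both endpoints are free and it meets exactly one
  pseudoline.
\end{compactitem}
We call $(G,\cA)$ \emph{admissible} if every edge is aligned, short or crossing.
For $k=1$ this always holds.

Alignment complexity $(1,0,\bot)$ requires the following of a non-aligned
edge~\cite{MRR}. With no aligned endpoint it crosses at most one pseudoline,
with one aligned endpoint it crosses none, and it cannot have two aligned
endpoints. Hence all aligned graphs of this complexity are admissible. We need
no condition on the aligned edges.

A closed convex polygon $P$ is a \emph{frame} of a plane graph $G$ if
$G\subseteq P$, the boundary $\partial P$ is a cycle of $G$ with straight edges,
and no side of $P$ contains both endpoints of an inner edge. A side may consist
of several edges, and the inner edges may be curved. Given a map
$p\colon V(G)\to\R^2$, a vertex $v$ is \emph{balanced} if $p(v)$ is a convex
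combination of the points $p(w)$, $w\in N(v)$, with all coefficients positive.

\begin{theorem}[Tutte~\cite{Tutte}, Floater~\cite{Floater}]
\label{thm:floater}
Let $T$ be a triangulation with a frame, and let $p\colon V(T)\to\R^2$ fix all
outer vertices. If every inner vertex is balanced, then $p$ defines a planar
straight-line drawing of $T$ with the same faces as $T$.
\end{theorem}

The coefficients need not be symmetric. Floater formulates the theorem for a
triangulation that is given with straight edges, which is no restriction by
F\'ary's theorem~\cite{Fary}.

\begin{theorem}[Poincar\'e--Miranda, see~\cite{Kulpa}]
\label{thm:miranda}
Let $f\colon[0,1]^m\to\R^m$ be continuous. Suppose that, for every $i$, we have
$f_i(t)\le0$ whenever $t_i=0$ and $f_i(t)\ge0$ whenever $t_i=1$. Then $f(t)=0$
for some $t$.
\end{theorem}

This is Brouwer's fixed point theorem applied to $t\mapsto t-f(t)$, with each
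coordinate truncated to $[0,1]$.

\section{Barycentric Drawings of Aligned Graphs}
\label{sec:drawing}

We show that every admissible aligned graph with a stretchable arrangement has
an aligned drawing. We first treat graphs with a prescribed outer face and then
deduce the general case.

\subsection{Proof Strategy}
\label{sec:strategy}

We stretch the arrangement first and let the edges follow as curves. So in the
two lemmas below, $A$ consists of straight lines and its cells are convex. After
triangulating, Theorem~\ref{thm:floater} leaves us with the task of balancing
the inner vertices while keeping each vertex in its cell or on its lines. A
vertex on an intersection stays where it is, and it is balanced because it has a
neighbor in every surrounding cell. The free vertices of a bounded cell put
almost all their weight on each other and on the corners, which holds them
inside the cell. Every other aligned vertex puts almost all its weight on two
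neighbors on opposite sides of its line, and Theorem~\ref{thm:miranda} divides
the weight so that the vertex lands on the line.

The first lemma provides the edges that this plan needs. Placing vertices on the
intersections and in the cells follows Mchedlidze et al.~\cite{MRR}, who also
use the connectivity in~(ii) when they analyze their irreducible instances.
Enclosing a crossing in a $4$-cycle is a standard device for $1$-planar graphs.

\begin{lemma}
\label{lem:triangulation}
Let $(G,A)$ be admissible with frame $P$. There is an admissible triangulation
$(T,A)$ with frame $P$ that contains $G$, up to subdivision of aligned and outer
edges, and has the following properties.
\begin{compactenum}[(i)]
\item Every intersection in $P$ is a vertex.
\item For every cell $C$ that meets $P$, the vertices in $C$ induce a connected
  graph, and every vertex on the boundary of $C$ has a neighbor in $C$.
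\item All crossing edges are inner. They can be split at their crossings so
  that every non-empty set $L\cap P$, $L\in A$, is a path in the resulting
  triangulation~$T^*$.
\end{compactenum}
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,fill=black,inner sep=1.3pt},
  dummy/.style={circle,draw=black,fill=white,inner sep=1.3pt}]
\begin{scope}
  \draw[blue] (-1.6,0)--(1.6,0) node[above] {$L$};
  \draw[thick] (0,1)--(0,-1);
  \node[dot,label=above:$u$] at (0,1) {};
  \node[dot,label=below:$v$] at (0,-1) {};
  \node at (0,-1.9) {(a)};
\end{scope}
\begin{scope}[xshift=4.4cm]
  \draw[blue] (-1.6,0)--(1.6,0);
  \draw[thick] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
  \draw[thick] (0,1)--(0,-1) (-1,0)--(1,0);
  \node[dot,label=above:$u$] at (0,1) {};
  \node[dot,label=below:$v$] at (0,-1) {};
  \node[dot,label=above left:$x'$] at (-1,0) {};
  \node[dot,label=above right:$x''$] at (1,0) {};
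  \node[dummy] at (0,0) {};
  \node at (0.22,0.22) {$x$};
  \node at (0,-1.9) {(b)};
\end{scope}
\begin{scope}[xshift=8.8cm]
  \draw[blue] (-1.6,0)--(1.6,0);
  \draw[thick] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
  \draw[thick] (0,1)--(0,-1);
  \node[dot,label=above:$u$] at (0,1) {};
  \node[dot,label=below:$v$] at (0,-1) {};
  \node[dot,label=above left:$x'$] at (-1,0) {};
  \node[dot,label=above right:$x''$] at (1,0) {};
  \node at (0,-1.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{An inner crossing edge $uv$ in $G$~(a), in $T^*$~(b) and in $T$~(c).}
\label{fig:kite}
\end{figure}

\begin{proof}
We first construct $T^*$; see Fig.~\ref{fig:kite}.
\begin{description}
\item[Step 1] Turn every intersection in $P$ and every crossing of an edge with
  a line into a vertex. Add an isolated inner vertex in every cell that meets
  $P$. The vertices that subdivide inner crossing edges are called
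  \emph{dummies}.
\item[Step 2] For each dummy $x$, on an edge $uv$ and a line $L$, add two
  vertices $x',x''$ on $L$ just before and just after $x$. Join both to $u$ and
  to $v$ by short edges that run alongside $uv$. Then make every segment between
  two consecutive vertices of a line an edge. This creates no parallel edges,
  because every non-aligned edge has a free endpoint. Now every non-empty
  $L\cap P$ is a path, and every dummy is surrounded by four triangular faces.
\item[Step 3] Triangulate the inner faces by adding edges. (For instance, join a
  temporary vertex outside $P$ to all outer vertices and pass to a maximal plane
  graph.) Then split each of the added edges once. The splitting vertices are
  free and inner, and the faces around the dummies are not affected.
\end{description}
Every edge of the resulting triangulation $T^*$ is aligned or short. To obtain
$T$, delete $xx'$ and $xx''$ for each dummy $x$ and restore the edge $uv$. This
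edge is not present in $T^*$, as $u$ and $v$ lie in different cells. So $(T,A)$
is an admissible triangulation with Properties~(i) and~(iii). An inner edge of
$T$ that is not an edge of $G$ is straight or has an inner endpoint, so $P$ is
still a frame.

For~(ii), consider the triangles of $T^*$ that tile the convex polygon
$\overline C\cap P$. By Step~1 there is more than one. Any two of them are linked
by a sequence of such triangles in which consecutive ones share an edge. A shared
edge has $C$ on both sides, so it is short and has an endpoint in $C$. Thus each
triangle has a vertex in $C$, and consecutive triangles have such a vertex in
common. As the vertices of a triangle are pairwise adjacent, (ii) holds
for~$T^*$. It also holds for $T$, since only the dummies and their edges have
been removed.
\qed
\end{proof}

\subsection{Prescribed Outer Face}
\label{sec:outer}

The second lemma is the core of the proof.

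\begin{lemma}
\label{lem:placement}
Let $(T,A)$ be as in Lemma~\ref{lem:triangulation}. There is a map
$p\colon V(T)\to\R^2$ that fixes the outer vertices, keeps every free vertex in
its cell and every aligned vertex on its lines, and balances every inner vertex.
\end{lemma}

\begin{proof}
Call a vertex \emph{pinned} if it is outer or lies on an intersection. Let $F$
and $S$ be the sets of unpinned vertices that are free and aligned,
respectively. The \emph{guides} of a vertex $v\in F$ in a cell $C$ are those
neighbors of $v$ that lie in $C$ or are corners of $C$. We denote their set by
$N_0(v)$. Let $R(v)$ be the set of pinned vertices that can be reached from $v$
by repeatedly moving from a vertex of $F$ to one of its guides. Clearly
$R(v)\subseteq\overline C$.

\smallskip
\noindent
\textit{Claim.} The set $R(v)$ is non-empty and not contained in a line of $A$.
\smallskip

If $C$ meets $\partial P$, then it meets a short outer edge and hence contains
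an outer vertex. By~(ii) a path in $C$ leads from $v$ to that vertex. The first
outer vertex on this path is a free vertex in $R(v)$. Otherwise $C\subseteq P$,
so $C$ is the interior of a convex polygon and contains no pinned vertex. By~(i)
and~(ii), $R(v)$ then consists of all corners of $C$.
\hfill$\triangleleft$

\smallskip
A vertex $v\in S$ lies on exactly one line, say the zero set of the affine
function~$\ell_v$. By~(ii) it has free neighbors $v^-$ and $v^+$ with
$\ell_v(v^-)<0<\ell_v(v^+)$. Write $\bar p(W)$ for the average of $p$ over a
vertex set $W$. For $t\in[0,1]^S$ and $\eps\in[0,\frac12]$, consider the linear
system
\begin{equation}
\label{eq:system}
p(v)=
\begin{cases}
v & \text{if $v$ is pinned,}\\
(1-\eps)\,\bar p(N_0(v))+\eps\,\bar p(N(v)) & \text{if $v\in F$,}\\
(1-\eps)\bigl((1-t_v)\,p(v^-)+t_v\,p(v^+)\bigr)+\eps\,\bar p(N(v))
  & \text{if $v\in S$.}
\end{cases}
\end{equation}
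Read its coefficients as the transition probabilities of a random walk that
stops at the first pinned vertex. The walk can reach a pinned vertex from every
vertex of $F$ by the claim, and from every $v\in S$ via $v^-$ or $v^+$. Hence
the powers of the transition matrix $Q$ on $F\cup S$ tend to zero, and $I-Q$ is
invertible. So \eqref{eq:system} has a unique solution $p=p_{t,\eps}$, which is
continuous in $(t,\eps)$, and $p(v)$ is the expected point at which the walk
from $v$ stops.

For $\eps=0$, the following conditions hold for all $t$.
\begin{compactenum}[(a)]
\item For every free vertex $v$, the point $p(v)$ lies in the cell of $v$.
\item For every $v\in S$, we have $\ell_v(p(v))<0$ if $t_v=0$, and
  $\ell_v(p(v))>0$ if $t_v=1$.
\end{compactenum}
Indeed, (a) is trivial for pinned vertices. For $v\in F$ in a cell $C$, the
point $p(v)$ is a convex combination of $R(v)$ with positive coefficients. For
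each line of $A$, all points of $R(v)$ lie in the closed half-plane containing
$C$, and by the claim at least one lies in the open half-plane. Thus $p(v)\in C$.
Condition~(b) follows from~(a), since $p(v)=p(v^-)$ if $t_v=0$ and
$p(v)=p(v^+)$ if $t_v=1$.

Conditions (a) and (b) consist of finitely many strict inequalities, each
required on a compact set of parameters $t$. By uniform continuity there is an
$\eps>0$ for which they still hold for all $t$. Fix this $\eps$. By~(b),
Theorem~\ref{thm:miranda} applies to the functions
$f_v(t)=\ell_v(p_{t,\eps}(v))$, $v\in S$. It gives a $t$ for which
$p=p_{t,\eps}$ puts every vertex of $S$ on its line. The pinned vertices are
fixed, and the free vertices are in their cells by~(a).

Since $\eps>0$, every vertex of $F\cup S$ is balanced. It remains to consider an
inner vertex $z$ on an intersection. Two lines through $z$ form four open
quadrants. Each quadrant contains a cell with corner $z$, and hence, by~(ii)
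and~(a), a point $p(w)$ with $w\in N(z)$. No closed half-plane with $z$ on its
boundary meets all four quadrants. Therefore $p(z)=z$ is an interior point of
the convex hull of $p(N(z))$, and so $z$ is balanced.
\qed
\end{proof}

\begin{theorem}
\label{thm:outer}
Let $(G,\cA)$ be an admissible aligned graph whose outer face is bounded by a
cycle $O$. Let $(\Gamma_O,A)$ be an aligned drawing of $(O,\cA)$ in which
$\Gamma_O$ bounds a convex polygon $P$, and no side of $P$ contains both
endpoints of an inner edge of~$G$. Then $(\Gamma_O,A)$ extends to an aligned
drawing $(\Gamma,A)$ of $(G,\cA)$.
\end{theorem}

\begin{proof}
After applying the homeomorphism that takes $(O,\cA)$ to $(\Gamma_O,A)$, we may
assume that $\cA=A$ and that $P$ is a frame of $G$. Take $T$ and $T^*$ from
Lemma~\ref{lem:triangulation} and $p$ from Lemma~\ref{lem:placement}. By
Theorem~\ref{thm:floater}, $p$ defines a planar straight-line drawing of $T$
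with the same faces. The endpoints of a crossing edge have stayed in their cells,
so its segment still crosses its line. Split each such segment at this crossing.
We obtain a planar straight-line drawing $\Gamma^*$ of $T^*$, with the same
faces, in which every aligned vertex lies on its lines.

Map $T^*$ homeomorphically to $\Gamma^*$, edge by edge, using the identity on
$\partial P$. Extend this map over each triangle by the Schoenflies theorem, and
by the identity outside $P$. This gives a homeomorphism $h$ of the plane. Let
$L\in A$. By~(iii), $L\cap P$ is empty or a path of $T^*$, and $\Gamma^*$ draws
this path on $L$. So $h(L)$ is a connected subset of $L$ that contains
$L\setminus P$, which means $h(L)=L$. In particular, $h$ maps the aligned edges
of $G$ to segments. It fixes the outer edges, and all other edges of $G$ are
edges of $T$ and become segments as well. Hence $(h(G),A)$ is the required
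drawing.
\qed
\end{proof}

The condition on the sides of $P$ is clearly necessary, and it is automatic if
$\Gamma_O$ is strictly convex. For $k=1$ we recover the theorem of Mchedlidze et
al.\ on one pseudoline.

\subsection{Alignment Complexity \texorpdfstring{$(1,0,\bot)$}{(1,0,-)}}
\label{sec:main}

For the main theorem it only remains to add a frame.

\begin{theorem}
\label{thm:main}
Let $(G,\cA)$ be an aligned graph of alignment complexity $(1,0,\bot)$ or, more
generally, an admissible aligned graph. If $\cA$ is stretchable to a line
arrangement $A$, then $(G,\cA)$ has an aligned drawing $(\Gamma,A)$.
\end{theorem}

\begin{proof}
After applying a homeomorphism we may assume that $\cA=A$. Choose a triangle $P$
that contains $G$ in its interior and has no side on a line of $A$. Turn
$\partial P$ into a cycle $O$ by placing vertices at its three corners, at the
points where it meets a line, and between any two consecutive such points. All
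edges of $O$ are short, and no edge of $G$ has an endpoint on $O$. Apply
Theorem~\ref{thm:outer} to $G\cup O$ with $\Gamma_O=O$, and delete $O$.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We obtained aligned drawings for alignment complexity $(1,0,\bot)$, with or
without a prescribed convex outer face, as weighted Tutte drawings. The
restriction on the edges serves to connect the free vertices of a cell to each
other and to the vertices on its boundary. A non-aligned edge with two aligned
endpoints can destroy this property, since it can separate a corner from all
free vertices of the cell. Moreover, Theorem~\ref{thm:miranda} gives only the
existence of the weights, whereas the proof in~\cite{MRR} builds the drawing step
by step. This suggests two questions.

\begin{compactenum}[1)]
\item Can the weights be adapted to alignment complexity $(1,0,0)$, at least for
  the concurrent arrangements treated by Radermacher et al.~\cite{RRS}?
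\item Given rational lines $A$, can suitable parameters $\eps$ and $t$ for the
  system~\eqref{eq:system} be computed in polynomial time?
\end{compactenum}

\begin{thebibliography}{10}

\bibitem{AF}
N.~Aerts and S.~Felsner.
\newblock Straight Line Triangle Representations.
\newblock {\em Discrete \& Computational Geometry}, 57(2):257--280, 2017.
\newblock arXiv:1503.06970.

\bibitem{BKM}
T.~C. Biedl, M.~Kaufmann, and P.~Mutzel.
\newblock Drawing Planar Partitions II: HH-Drawings.
\newblock In {\em Proceedings of the 24th Workshop on Graph-Theoretic Concepts
  in Computer Science (WG'98)}, pages 124--136, 1998.

\bibitem{CGT}
M.~Chrobak, M.~T. Goodrich, and R.~Tamassia.
\newblock Convex Drawings of Graphs in Two and Three Dimensions.
\newblock In {\em Proceedings of the 12th Annual Symposium on Computational
  Geometry (SoCG'96)}, pages 319--328, 1996.

\bibitem{DDFMR}
G.~{Da Lozzo}, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli.
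\newblock Drawing Planar Graphs with Many Collinear Vertices.
\newblock In {\em Proceedings of the 24th International Symposium on Graph
  Drawing (GD'16)}, pages 152--165, 2016.
\newblock arXiv:1606.03890.

\bibitem{DFGMR}
V.~Dujmovi\'c, F.~Frati, D.~Gon\c{c}alves, P.~Morin, and G.~Rote.
\newblock Every Collinear Set in a Planar Graph Is Free.
\newblock {\em Discrete \& Computational Geometry}, 65:999--1027, 2021.
\newblock arXiv:1811.03432.

\bibitem{Fary}
I.~F\'ary.
\newblock On Straight Line Representation of Planar Graphs.
\newblock {\em Acta Scientiarum Mathematicarum (Szeged)}, 11:229--233, 1948.

\bibitem{Floater}
M.~S. Floater.
\newblock One-to-One Piecewise Linear Mappings over Triangulations.
\newblock {\em Mathematics of Computation}, 72(242):685--696, 2003.

\bibitem{KKLSSS}
L.~Kleist, B.~Klemz, A.~Lubiw, L.~Schlipf, F.~Staals, and D.~Strash.
\newblock Convexity-Increasing Morphs of Planar Graphs.
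\newblock {\em Computational Geometry}, 84:69--88, 2019.
\newblock arXiv:1802.06579.

\bibitem{Kulpa}
W.~Kulpa.
\newblock The Poincar\'e--Miranda Theorem.
\newblock {\em American Mathematical Monthly}, 104(6):545--550, 1997.

\bibitem{MRR}
T.~Mchedlidze, M.~Radermacher, and I.~Rutter.
\newblock Aligned Drawings of Planar Graphs.
\newblock {\em Journal of Graph Algorithms and Applications}, 22(3):401--429,
  2018.
\newblock arXiv:1708.08778.

\bibitem{PT}
J.~Pach and G.~T\'oth.
\newblock Monotone Drawings of Planar Graphs.
\newblock {\em Journal of Graph Theory}, 46(1):39--47, 2004.

\bibitem{RRS}
M.~Radermacher, I.~Rutter, and P.~Stumpf.
\newblock Towards a Characterization of Stretchable Aligned Graphs.
\newblock In {\em Proceedings of the 28th International Symposium on Graph
  Drawing (GD'20)}, 2020.
\newblock arXiv:2008.06300.

\bibitem{Tutte}
W.~T. Tutte.
\newblock How to Draw a Graph.
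\newblock {\em Proceedings of the London Mathematical Society},
  s3-13(1):743--767, 1963.

\end{thebibliography}

\end{document}
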